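\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\bar{d}}

\begin{document}

\title[Sign symmetry and linear independence]{Sign symmetry of correction terms and linear independence of rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Golla and Larson's homological criterion for linear independence in $\Theta^3_\Q/\Theta^3_\Z$.
Evaluating one sum in two ways shows that a linear relation would make a certain list of correction terms symmetric about zero.
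This is impossible, because $-1$ is not a square modulo a prime congruent to $3$ modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}

The rational homology cobordism group $\Theta^3_\Q$ consists of oriented rational homology $3$--spheres up to smooth rational homology cobordism.
Addition is connected sum, and a manifold represents zero exactly when it bounds a rational homology ball.
We write $\Theta^3_\Q/\Theta^3_\Z$ for the quotient by the classes of integral homology spheres.

The linking form can show that a class in $\Theta^3_\Q$ is non-zero, but never that it has infinite order, since the sum of four copies of any linking form has a metabolizer.
Golla and Larson discovered that, in spite of this, the first homology group alone can force infinite order, and even linear independence.
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{t:independence}
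Let $p_1,p_2,\dots$ be distinct primes congruent to $3$ modulo $4$, and let $Y_1,Y_2,\dots$ be $\Z/2\Z$--homology $3$--spheres. Suppose that, for every $i$:
\begin{itemize}
\item $H_1(Y_i)$ has $p_i$--primary part $\Z/p_i^{n_i}\Z$, with $n_i$ odd;
\item $H_1(Y_i)$ has no $p_j$--torsion for $j\neq i$.
\end{itemize}
Then the $Y_i$ are linearly independent in $\Theta^3_\Q/\Theta^3_\Z$, and so each of them has infinite order there.
\end{theorem}

As in~\cite{GL}, the topological input comes from the Ozsv\'ath--Szab\'o correction terms~\cite{OSz}.
For a $\Z/2\Z$--homology sphere $Y$ with spin structure $\ft_0$, we normalize them as in~\cite{HLR}:
\[
\db_Y(x) = d(Y,\ft_0+x)-d(Y,\ft_0), \qquad x\in H_1(Y)\cong H^2(Y).
\]
We will deduce Theorem~\ref{t:independence} from the following symmetry, which holds at every odd prime.

\begin{theorem}\label{t:symmetry}
Let $p$ be an odd prime, and let $Y$ and $N$ be $\Z/2\Z$--homology $3$--spheres such that $H_1(Y)$ has $p$--primary part $\Z/p^n\Z$, with $n$ odd, and $H_1(N)$ has no $p$--torsion.
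Suppose that $mY\#N$ bounds a rational homology ball for some $m\neq 0$.
Then, on the subgroup of $H_1(Y)$ of order $p^{(n+1)/2}$, the function $\db_Y$ takes each value $v$ exactly as often as it takes the value $-v$.
\end{theorem}

For example, $2L(5,2)$ bounds a rational homology ball, and the correction terms of $L(5,2)$ are $0,\frac25,\frac25,-\frac25,-\frac25$.
When $p\equiv 3 \pmod 4$, on the other hand, the symmetry already fails modulo $1$, and Theorem~\ref{t:independence} follows.

The idea is to split the $2k$ copies of $Y$ into two halves, each of which sees all $k$--tuples from the subgroup equally often as we run through part of a metabolizer.
The correction terms of one half cancel those of the other.
The sum $P(t)=\sum_x t^{\db_Y(x)}$ over the subgroup therefore satisfies $P(t)^k=P(t^{-1})^k$, and for $t>0$ we may take $k$--th roots.

\subsection{Knot concordance and earlier work}

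Let $\calc$ be the smooth concordance group, $\calc_1$ the subgroup generated by knots of determinant $1$, and $Y_K$ the branched double cover of a knot $K\subset S^3$.
As observed in~\cite{GL}, Theorem~\ref{t:independence} has the following consequence, which goes back to Livingston and Naik.

\begin{corollary}[\cite{LN1,LN2,GL}]\label{c:knots}
If the branched double covers of the knots $K_1,K_2,\dots$ satisfy the hypotheses of Theorem~\ref{t:independence}, then the $K_i$ are linearly independent in $\calc/\calc_1$, and hence in $\calc$.
\end{corollary}

The proof of Theorem~\ref{t:independence} in~\cite{GL} adapts Livingston and Naik's analysis of metabolizers (see also the appendix of~\cite{HLR}).
It puts the metabolizer in echelon form over $\Z/p^n\Z$, establishes a symmetry among the numbers of pivots of each size, and then proceeds by induction through the subgroups of $\Z/p^n\Z$.
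At each step, relations among correction terms are organized into an ideal in the rational group ring of a cyclic group of units modulo sign, and an estimate at roots of unity shows that this ideal is the whole ring.
Here all of this is replaced by one lemma of linear algebra over $\F_p$ and one double count.
We use no topological input beyond that of~\cite{GL}, and we do not need the conjugation invariance of $d$.

The closest precedent for Theorem~\ref{t:symmetry} is due to Grigsby, Ruberman, and Strle.
They prove that if $K$ has finite order in $\calc$ and $H_1(Y_K)$ has $p$--primary part $\Z/p\Z$, then the largest and smallest correction terms on that subgroup are opposite~\cite[Proposition 4.2]{GRS}.
Their proof already writes a metabolizer as a graph over half of the coordinates.
They also show that the correction terms sum to zero over certain subgroups of prime power order~\cite[Proposition 4.3]{GRS}; see~\cite{CP} for obstructions of this kind in $\Theta^3_\Q$.
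What we add is to use both halves at once, which controls the entire distribution of values.

\subsection*{Notation}
Manifolds are smooth, compact, and oriented, and (co)homology has integer coefficients unless others are shown.
We write $mY$ for the connected sum of $m$ copies of $Y$, or of $|m|$ copies of $-Y$ if $m<0$.
For an abelian group $A$, the direct sum of $m$ copies is $A^m$.

\subsection*{Organization of the paper}
Section~\ref{s:metabolizers} collects the standard facts that we need and proves Proposition~\ref{p:symmetry}, the algebraic form of Theorem~\ref{t:symmetry}.
The results stated above are deduced in Section~\ref{s:proofs}, together with Theorem~\ref{t:main}, which is Golla and Larson's more general version of Theorem~\ref{t:independence}.

\section{Correction terms and sums over metabolizers}\label{s:metabolizers}

The first part of this section is background. The second is purely algebraic, and contains the new argument.

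\subsection{Linking forms and correction terms}\label{ss:recap}

Let $G$ be a finite abelian group with a non-degenerate symmetric pairing $G\times G\to\Q/\Z$.
By duality for finite abelian groups, $S\mapsto S^\perp$ is an inclusion-reversing involution on the subgroups of $G$, so it exchanges sums and intersections.
A \emph{metabolizer} is a subgroup $M$ with $M^\perp=M$.

For a rational homology $3$--sphere $Y$ we identify $H_1(Y)$ with $H^2(Y)$.
This group acts freely and transitively on $\spinc$ structures, and it carries the linking form $\lambda_Y$, which is non-degenerate, symmetric, and splits orthogonally under connected sums.
We use two classical properties (see~\cite{CG} for the second).
\begin{itemize}
\item[(L1)] If $Y=\partial X$ and $\xi\in H^2(X)$ restricts to $x$, then $\lambda_Y(x,x)\equiv-\xi^2 \pmod 1$. Here $\xi^2\in\Q$ is computed in $H^2(X,Y;\Q)\cong H^2(X;\Q)$.
\item[(L2)] If $Y$ bounds a rational homology ball $W$, then the image of $H^2(W)\to H^2(Y)$ is a metabolizer.
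\end{itemize}
Of the correction terms $d(Y,\ft)\in\Q$ we need only the following~\cite[Theorem 1.2]{OSz}.
\begin{itemize}
\item[(D1)] $d(Y\#Y',\ft\#\ft')=d(Y,\ft)+d(Y',\ft')$.
\item[(D2)] $d(Y,\ft)=0$ if $\ft$ extends over a rational homology ball bounded by $Y$.
\item[(D3)] $d(Y,\ft)\equiv \frac14\big(c_1(\fs)^2-\sigma(X)\big) \pmod 2$ whenever $(Y,\ft)=\partial(X,\fs)$.
\end{itemize}

If $Y$ is a $\Z/2\Z$--homology sphere, then $H_1(Y)$ has odd order and $Y$ has a unique spin structure, whose associated $\spinc$ structure we call $\ft_0$.
The next lemma is well known (compare~\cite[Section 2.1]{GL}); we include its proof for completeness.

\begin{lemma}\label{l:dbar}
Let $Y$ be a $\Z/2\Z$--homology $3$--sphere.
\begin{itemize}
\item[(a)] For every $x\in H_1(Y)$ we have $\db_Y(x)\equiv-\lambda_Y(x,x)\pmod 1$.
\item[(b)] If $Y$ bounds a rational homology ball, then $\db_Y$ vanishes on a metabolizer.
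\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\cite{Kaplan}, $Y$ bounds a simply connected spin $4$--manifold $(X,\fs_0)$, and $\fs_0$ must restrict to $\ft_0$.
As $H^3(X,Y)\cong H_1(X)=0$, the class $x$ is the restriction of some $\xi\in H^2(X)$.
We have $c_1(\fs_0)=0$ and $c_1(\fs_0+\xi)=2\xi$, so (D3) gives $\db_Y(x)\equiv\xi^2 \pmod 2$. Now apply (L1).

(b) The $\spinc$ structures that extend over the ball form a coset $\ft_0+y+M$ of the metabolizer $M$ in (L2).
This coset is closed under conjugation, so it contains $\ft_0-y$, and $2y\in M$.
Since $y$ has odd order, $y\in M$.
By (D2), $d$ vanishes on $\ft_0+M$, and so $\db_Y$ vanishes on $M$.
\end{proof}

\subsection{A double count}\label{ss:algebra}

Fix a prime $p$, an odd number $n=2s+1\geq 1$, and an integer $m\geq1$.
Let $\lambda$ be a non-degenerate pairing on $H=\Z/p^n\Z$, so that $\lambda(x,y)=cxy/p^n$ for some integer $c$ prime to $p$, and give $H^m$ the orthogonal sum pairing.
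Let $A=p^sH$ be the subgroup of order $p^{(n+1)/2}$.
From the formula for $\lambda$ we read off that
\begin{equation}\label{e:pairing}
A^\perp=pA \qquad\text{and}\qquad \lambda(ap^s,bp^s)=\frac{cab}{p}\in\Q/\Z \quad\text{for } a,b\in\Z.
\end{equation}

\begin{proposition}\label{p:symmetry}
Let $M\subset H^m$ be a metabolizer, and let $f\colon H\to\Q$ be any function such that $f(x_1)+\dots+f(x_m)=0$ for all $(x_1,\dots,x_m)\in M$.
Then, on $A$, the function $f$ takes each value $v$ exactly as often as it takes the value $-v$.
\end{proposition}

We prepare for the proof with a lemma about the subgroup $L=M\cap A^m$.
It combines two standard devices: the reduction of a metabolizer along an isotropic subgroup, from the theory of Witt groups, and the fact that the complement of an information set of a self-dual code is again an information set (see~\cite[Chapter 1]{HP}).

\begin{lemma}\label{l:halves}
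The number $m$ is even, say $m=2k$.
After reordering the coordinates, the projections $L\to A^k$ to the first $k$ coordinates and to the last $k$ coordinates are both surjective.
\end{lemma}

\begin{proof}
Since $M^\perp=M$ and $(A^m)^\perp=pA^m\subset A^m$, we have
\[
(L+pA^m)^\perp=L^\perp\cap A^m=(M+pA^m)\cap A^m=L+pA^m.
\]
Identify $A/pA$ with $\F_p$ by $ap^s\mapsto a$.
By~\eqref{e:pairing}, two elements of $A^m$ are orthogonal exactly when their images in $\F_p^m$ have dot product zero.
The equality above thus says that the image $C\subset\F_p^m$ of $L$ is its own orthogonal complement for the dot product.
In particular $m=2k$, where $k=\dim C$.

The coordinate functions span the dual space of $C$, so after reordering we may assume that the first $k$ form a basis of it.
Then $C=\{(u,Bu) : u\in\F_p^k\}$ for a square matrix $B$.
The dot product vanishes on $C$, so $B^TB=-I$ and $B$ is invertible.
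Hence both projections $C\to\F_p^k$ are surjective.

It follows that the image $S$ of either projection $L\to A^k$ satisfies $A^k=S+pA^k$.
Iterating, $A^k=S+p^nA^k=S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:symmetry}]
We use a generating function, as one does for sums of independent random variables. For real $t>0$, let
\[
P(t)=\sum_{x\in A}t^{f(x)}.
\]
Order the coordinates as in Lemma~\ref{l:halves}.
Both projections $L\to A^k$ are surjective homomorphisms, so all of their fibers have $r=|L|/|A|^k$ elements.
Using the hypothesis on $f$ for the middle equality, we get
\[
rP(t)^k=\sum_{x\in L}t^{f(x_1)+\dots+f(x_k)}=\sum_{x\in L}t^{-f(x_{k+1})-\dots-f(x_{2k})}=rP(t^{-1})^k.
\]
Both $P(t)$ and $P(t^{-1})$ are positive, so $P(t)=P(t^{-1})$ for all $t>0$.
The functions $t\mapsto t^v$ are linearly independent, and comparing the coefficients of $t^v$ finishes the proof.
\end{proof}

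The last step shows what correction terms contribute beyond the linking form.
With $e^{2\pi i\lambda(x,x)}$ in place of $t^{f(x)}$, the same count gives $g^k=\bar g^k$ for a Gauss sum $g$, and this holds whenever $k$ is even.
Lifting from $\Q/\Z$ to $\Q$ lets us work with positive numbers, which are determined by their $k$--th powers.

\section{Proofs of Theorems~\ref{t:independence} and~\ref{t:symmetry}, and of Corollary~\ref{c:knots}}\label{s:proofs}

We first apply Proposition~\ref{p:symmetry} to correction terms.

\begin{proof}[Proof of Theorem~\ref{t:symmetry}]
If $m<0$, reverse the orientation of the ball; this replaces $m$ by $-m$ and $N$ by $-N$. So assume $m>0$.
By Lemma~\ref{l:dbar}(b), $\db_{mY\#N}$ vanishes on a metabolizer $\widetilde M\subset H_1(Y)^m\oplus H_1(N)$.

Let $H$ be the $p$--primary part of $H_1(Y)$, so that $H^m$ is the $p$--primary part of $H_1(mY\#N)$.
Distinct primary parts are orthogonal, and $\widetilde M$ is the sum of its own primary parts.
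Hence $\lambda_Y$ is non-degenerate on $H$, and $M=\widetilde M\cap H^m$ is a metabolizer in $H^m$.
For $(x_1,\dots,x_m)\in M$, property (D1) gives
\[
\db_Y(x_1)+\dots+\db_Y(x_m)=\db_{mY\#N}(x_1,\dots,x_m,0)=0.
\]
Now apply Proposition~\ref{p:symmetry} to $f=\db_Y|_H$.
\end{proof}

The congruence condition on $p$ enters only in the next statement.

\begin{theorem}[{\cite[Theorem 3.2]{GL}}]\label{t:main}
Let $p\equiv3\pmod4$ be a prime, and let $Y$ and $N$ be $\Z/2\Z$--homology $3$--spheres such that $H_1(Y)$ has $p$--primary part $\Z/p^n\Z$, with $n$ odd, and $H_1(N)$ has no $p$--torsion.
Then $mY\#N$ does not bound a rational homology ball for any $m\neq0$.
\end{theorem}

\begin{proof}
Suppose that it does, and use the notation of Section~\ref{ss:algebra} for the $p$--primary part of $H_1(Y)$.
By Theorem~\ref{t:symmetry}, there is an integer $b$ with $\db_Y(bp^s)=-\db_Y(p^s)$.
By Lemma~\ref{l:dbar}(a) and~\eqref{e:pairing},
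\[
0=\db_Y(p^s)+\db_Y(bp^s)\equiv-\frac{c(1+b^2)}{p}\pmod 1.
\]
As $c$ is prime to $p$, we get $b^2\equiv-1\pmod p$, which is impossible for $p\equiv3\pmod 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:independence}]
A non-trivial relation in $\Theta^3_\Q/\Theta^3_\Z$ gives a rational homology ball with boundary $a_1Y_1\#\dots\#a_\ell Y_\ell\#Z$, where $Z$ is an integral homology sphere and some $a_j$ is non-zero.
Let $N$ be the connected sum of $Z$ and the $a_iY_i$ with $i\neq j$.
This is a $\Z/2\Z$--homology sphere whose first homology has no $p_j$--torsion, so we contradict Theorem~\ref{t:main} with $Y=Y_j$, $m=a_j$, and $p=p_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:knots}]
The double cover of $B^4$ branched along a slice disk is a rational homology ball~\cite{CG}, so $K\mapsto Y_K$ defines a homomorphism $\calc\to\Theta^3_\Q$.
Since $|H_1(Y_K)|=\lvert\det K\rvert$, it induces a homomorphism $\calc/\calc_1\to\Theta^3_\Q/\Theta^3_\Z$.
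The images of the $K_i$ are linearly independent by Theorem~\ref{t:independence}, and therefore so are the $K_i$.
\end{proof}

In the same way, Theorem~\ref{t:main} shows that $mK\#J$ is not smoothly slice when $m\neq0$, the cover $Y_K$ satisfies the hypothesis on $Y$ in that theorem, and $p$ does not divide $\det J$.

\end{document}
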